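# Rigidity of integrable Kepler and Hooke billiards

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Birkhoff–Poritsky conjecture for Kepler billiards in its analytic form. A closed $C^1$ wall, convex or not, that is not an ellipse with a focus at the attracting centre has no nonconstant analytic integral at any sufficiently high energy. For strictly convex tables around the centre we also obtain positive topological entropy. By a separate local argument we show that, for any potential on any surface, a wall integrable at all energies is itself a trajectory wherever the force points to its concave side. This yields converses to the integrability theorems of Takeuchi and Zhao.

## 1. Introduction

A mechanical billiard consists of a Hamiltonian $H=\frac12|p|^2+V(q)$ on a surface and a wall $B$ at which the particle reflects elastically. An *integral* is a function preserved by the flow and by the reflections. The planar Hooke and Kepler potentials are $V=\mu|q|^2$ and $V=-\mu/|q|$. Both are attractive when $\mu>0$. A conic is *centred* if its centre is $0$, and *focused* if $0$ is a focus. Circles about $0$ count as both.

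### Previous results

Takeuchi and Zhao [TZ] showed that lines and centred conics are integrable walls for the Hooke problem, and that lines and focused conics are integrable walls for the Kepler problem. The integrals are quadratic in $p$. Earlier cases are due to Jacobi, Panov [P] and Gallavotti–Jauslin [GJ], among others. Conjectures 1 and 2 of [TZ] state that no other smooth connected wall is integrable at all energies.

The strongest result I know of in this direction is due to Baranzini, Barutello, De Blasi and Terracini [BBDT], building on [BDT]. They consider a strictly convex real-analytic table containing an attracting Kepler centre. They prove chaos and analytic non-integrability at high energies, unless the centre is a *focal point of the second kind*. They also show that an infinite-dimensional family of non-elliptic tables has such a point. The conjecture for these tables is left open in [BBDT, Conjecture 2]. It is still listed as open in [BT, Conjecture 2], which solves the two-centre analogue.

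Zhao [Z] treats zero energy, assuming an invariant curve of 2-periodic orbits and an integral without critical points between that curve and the boundary. For $V=0$, billiards with polynomial integrals were classified by Bolotin, Bialy–Mironov and Glutsyuk; see [BM, G].

### New results

Let $B\subset\mathbb R^2\setminus\{0\}$ be a simple closed $C^1$ curve, and let $D$ be the component of its complement that contains $0$. An *analytic integral at energy $h$* of the Kepler billiard is a continuous integral on $\{H=h,\ q\in\overline D\setminus\{0\}\}$ that is real-analytic over $D\setminus\{0\}$.

**Theorem A.** *Let $V=-\mu/|q|$ with $\mu>0$, and suppose that $B$ is not a focused ellipse. Then there is $h_0$ such that for every $h\ge h_0$:*

1. *every analytic integral at energy $h$ is constant;*
2. *if $D$ is bounded and strictly convex, the billiard map has a compact invariant set of positive topological entropy. If moreover $B$ is analytic, every analytic invariant function on the open phase cylinder is constant.*

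Collisions are regularised in the sense of Levi-Civita. Theorem A removes the exceptional case of [BBDT] and lowers the regularity from analytic to $C^1$. Part 1 needs no convexity, and $B$ need not enclose the centre.

For the next two theorems, $B$ is a connected embedded $C^\infty$ curve. Call $B$ *non-flatly integrable at energy $E$* if, near each nonzero vector of energy $E$ tangent to $B$, there is a $C^\infty$ integral on $\{H=E\}$ whose Taylor series at that vector is nonconstant. This is a local condition. It holds whenever there is a Morse–Bott integral, or an analytic integral that is nowhere locally constant.

Let $n$ be a unit normal to $B$, let $\kappa$ be the geodesic curvature with respect to $n$, and let $N=-dV(n)$ be the normal force. The product $\kappa N$ does not depend on the choice of $n$.

**Theorem B.** *Let $V$ be any smooth potential on any smooth Riemannian surface. If $B$ is non-flatly integrable at a dense set of energies, then every component of $\{\kappa N>0\}\subset B$ is an arc of a trajectory of $H$.*

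**Theorem C.** *Let $V$ be the Hooke (respectively Kepler) potential, with $\mu\ne0$.*

1. *Let $\mu>0$ and let $B$ be closed. Then $B$ is non-flatly integrable at a dense set of energies if and only if it is a centred (respectively focused) ellipse.*
2. *Let $\mu$ have either sign and let $B$ be arbitrary, possibly a small arc. Then $B$ lies in a line or a centred (respectively focused) conic if and only if, for some connected neighbourhood $U$ of $B$, there is an integral $G$ with $dG\wedge dH\not\equiv0$ that extends analytically to $U\times\mathbb C^2$.*

Thus both conjectures of [TZ] hold for all walls and both signs when the integral is entire in the momenta. For closed walls and attractive forces they hold for non-flat smooth integrals. I do not treat flat $C^\infty$ integrals. Nor do I treat non-entire integrals when $\kappa N\le0$ everywhere, as for a convex table around a repelling centre.

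The idea that vanishing curvature obstructs integrability goes back to Mather [M1]; see [BM] for an algebraic counterpart. Section 4 adapts Mather's method of constrained minimisation [M2]. Triangles of maximal perimeter appear at leading order in [BBDT]. The new step in Section 5 is that the next order determines the wall.

## 2. Proofs of Theorems B and C

On $\{\kappa N>0\}$ put
$$e=V+\frac{N}{2\kappa}.$$
This is the energy at which the trajectory tangent to $B$ has the same curvature as $B$.

**Lemma 1.** *Suppose that $\kappa N>0$ and $e'\neq0$ at $q_0\in B$, and put $E=e(q_0)$. Then every smooth integral on $\{H=E\}$ has constant Taylor series at the vectors tangent to $B$ at $q_0$.*

*Proof.* Use Fermi coordinates $(x,y)$ centred at $q_0$, with $B=\{y=0\}$. Then
$$H=\tfrac12\big(\eta^2+\xi^2/j^2\big)+V,\qquad j(x,0)=1,\quad j_y(x,0)=-\kappa(x).$$
We may assume that the given vector has $\eta=0$ and $\xi=v_0:=\sqrt{N/\kappa}>0$. Near it, $(x,y,\eta)$ are coordinates on $\{H=E\}$, and
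$$\frac{dy}{dx}=\frac{j^2\eta}{\xi},\qquad \frac{d\eta}{dx}=\frac{j^2}{\xi}\Big(\frac{\xi^2j_y}{j^3}-V_y\Big).$$
At $y=\eta=0$ the second expression equals $(N-\kappa\xi^2)/\xi=2\kappa(e(x)-E)/\xi$.

Give $x,\eta,y$ the weights $1,2,3$. Up to terms that do not lower the weight, the vector field is
$$\partial_x+v_0^{-1}\eta\,\partial_y+Ax\,\partial_\eta,\qquad A=2\kappa(0)e'(0)/v_0\ne0 .$$
After rescaling $y$ and $\eta$, this becomes $X_0=\partial_x+\eta\,\partial_y+6x\,\partial_\eta$.

Suppose that an integral has nonconstant Taylor series, and let $G_0$ be its nonzero part of lowest positive weight. Then $X_0G_0=0$, and $G_0(x,0,\eta)$ is even in $\eta$. In the polynomial coordinates
$$x,\qquad I_2=\eta-3x^2,\qquad I_3=y-x\eta+2x^3$$
we have $X_0=\partial_x$. Hence
$$G_0=(4I_2^3+27I_3^2)^k\,Q(I_2,I_3),$$
where $Q$ is weighted homogeneous of some weight $w\ge0$, is not divisible by the irreducible polynomial $4I_2^3+27I_3^2$, and $6k+w>0$.

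On $y=0$ we have $4I_2^3+27I_3^2=\eta^2(4\eta-9x^2)$. Put $f(x,\eta)=Q(\eta-3x^2,\,2x^3-x\eta)$. Non-divisibility gives $f(x,0)=Cx^w$ with $C\ne0$. The chain rule gives $f_x=-6xf_\eta$ at $\eta=0$.

The function $(4\eta-9x^2)^kf$ is even in $\eta$. Its logarithmic $\eta$-derivative at $\eta=0$ therefore vanishes:
$$-\frac{4k}{9x^2}-\frac{w}{6x^2}=0 .$$
So $k=w=0$, a contradiction. ∎

**Proof of Theorem B.** If $e$ is nonconstant on a component of $\{\kappa N>0\}$, Lemma 1 gives an open interval of energies at which $B$ is not non-flatly integrable. Hence $e$ is a constant $E$ on the component. Traverse it with speed $v=\sqrt{N/\kappa}=\sqrt{2(E-V)}$. The normal acceleration is $\kappa v^2=N$ and the tangential acceleration is $vv'=-V'$. These are Newton's equations. ∎

**Proof of Theorem C.** The "if" statements follow from the explicit quadratic integrals in [TZ, Theorems 3 and 4, Corollary 2], which are analytic and nonconstant on the regular energy levels.

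For the converses, note that a non-rectilinear trajectory of $V$ is a centred (respectively focused) conic, or a branch of one. It is a closed subset of the plane on which $\kappa N>0$. If a component of $\{\kappa N>0\}$ lies on such a trajectory, then by continuity it is closed as well as open in $B$, so it equals $B$. The same applies to $-V$ and $\{\kappa N<0\}$.

(1) At a point of $B$ farthest from $0$ we have $\kappa N>0$. Theorem B and the preceding observation show that $B$ lies in a conic of the stated kind. Since $B$ is closed, it is an ellipse.

(2) Suppose that $\kappa N>0$ somewhere. If $e'\ne0$ on an arc of this set, then Lemma 1 and analyticity show that $G$ is a function of $H$ on an open set. This forces $dG\wedge dH\equiv0$. So $e$ is locally constant, and $B$ lies in a conic of the stated kind as before.

If $\kappa N<0$ somewhere, apply the same argument to $G(q,ip)$. Its real and imaginary parts are integrals for the potential $-V$.

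Finally let $\kappa N\equiv0$. On an arc where $\kappa\ne0$ we would have $q\cdot n=0$. Such an arc is radial, a contradiction. So $\kappa\equiv0$ and $B$ lies in a line. ∎

## 3. The Kepler billiard at positive energy

The rest of the paper proves Theorem A.

### The metric

Put $\varepsilon=\mu/h>0$ and $q=z^2$, with $z\in\mathbb C$. Up to a constant factor, the Jacobi metric becomes
$$(1+\varepsilon/|q|)\,|dq|^2=4(|z|^2+\varepsilon)\,|dz|^2 .$$
Its geodesics project to the regularised Kepler orbits. The change of variable is conformal, so it preserves the reflection law. The lifted wall $\Gamma=\{z:z^2\in B\}$ is a compact $C^1$ one-manifold with $\Gamma=-\Gamma$.

The metric is complete and analytic. It has negative curvature because $\Delta\log(|z|^2+\varepsilon)>0$. Hence any two points are joined by a unique geodesic segment $[z,w]$. The distance from a point is convex along every geodesic, and strictly convex along geodesics that miss the point. Lines through $0$ are geodesics.

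Put
$$F(t)=\int_0^t\sqrt{1+\varepsilon/s}\,ds,\qquad \sigma_\pm=\tfrac12\big(|z|^2+|w|^2\pm|z^2-w^2|\big).$$
Then $d(0,z)=F(|z|^2)$. The classical formula of Lambert for the action reads
$$d(z,w)=\begin{cases}F(\sigma_+)+F(\sigma_-),&\operatorname{Re}z\bar w\le0,\\ F(\sigma_+)-F(\sigma_-),&\operatorname{Re}z\bar w\ge0.\end{cases}\tag{1}$$

To verify it, put $t_\pm=\frac12(|z-w|\pm|z+w|)$ and $\Phi(t)=2\int_0^t\sqrt{s^2+\varepsilon}\,ds$. The right side of (1) is $\Phi(t_+)+\Phi(t_-)$. It vanishes at $z=w$ and is smooth and positive elsewhere. The Euclidean gradients $\nabla_z t_\pm$ are orthogonal, their squared norms sum to $1$, and $t_+\nabla t_++t_-\nabla t_-=z$. So the right side has squared Euclidean gradient $4(|z|^2+\varepsilon)$, that is, unit gradient in our metric. It is therefore the distance from $w$.

For fixed $|z|$ and $|w|$, the distance is an increasing function of the angle in $[0,\pi]$ between $z$ and $w$.

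### The convex hull

Let $K$ be the closed geodesic convex hull of $\Gamma$. It is centrally symmetric and is not contained in a line through $0$. Hence $0\in\operatorname{int}K$, and we can parametrise $\partial K$ by
$$\zeta(\varphi)=\sqrt{r(\varphi)}\,e^{i\varphi/2},$$
with $r$ positive, continuous and $2\pi$-periodic. We use two facts.

* **(K1)** Near a point of $\partial K\setminus\Gamma$, the curve $\partial K$ is a geodesic. Otherwise a small cap could be cut off $K$.
* **(K2)** At a point of $\partial K\cap\Gamma$, the curve $\partial K$ is squeezed between $\Gamma$ and a supporting geodesic. So $r$ is differentiable there, and the three curves have the same non-radial tangent.

Let $R=\max_B|q|$. The disc $|z|^2\le R$ is strictly convex and contains $K$. By (K1), $r(\varphi)=R$ exactly when $Re^{i\varphi}\in B$. Since $B$ is not a circle about $0$, we can fix $a<b\le a+2\pi$, **independent of $\varepsilon$**, such that
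$$r(a)=r(b)=R,\qquad r<R\ \text{ on }(a,b).$$
By (K2), $r'(a)=r'(b)=0$.

### Costs and the barrier

For $\varphi,\psi\in[a,b]$ define
$$c(\varphi,\psi)=2F(R)-d\big(\zeta(\varphi),-\zeta(\psi)\big),\qquad u(\varphi)=F(R)-F(r(\varphi)).$$
The function $c$ is continuous and symmetric, and
$$c(\varphi,\psi)\ge u(\varphi)+u(\psi),\qquad c(\varphi,\varphi)=2u(\varphi).\tag{2}$$
The function $u$ vanishes at $a$ and $b$ and is positive in between.

A *chain* is a finite sequence in $[a,b]$. Its *cost* is $\sum c(\varphi_i,\varphi_{i+1})$. Let $m(\varphi,\psi)$ be the infimum of the costs of chains from $\varphi$ to $\psi$, and put $m=m(a,b)$. The *barrier* is
$$\beta(\varphi)=m(a,\varphi)+m(\varphi,b)-m\ \ge0,\qquad a<\varphi<b .$$

**Lemma 2.** *The infimum $m$ may be taken over increasing chains.*

*Proof.* If $\varphi\le\varphi'$ and $\psi\le\psi'$, the points $\zeta(\varphi),\zeta(\varphi'),-\zeta(\psi),-\zeta(\psi')$ lie in this cyclic order on $\partial K$. The two diagonals meet, so the triangle inequality gives
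$$c(\varphi,\psi)+c(\varphi',\psi')\le c(\varphi,\psi')+c(\varphi',\psi).$$
In a chain from $a$ to $b$, keep only the terms that exceed all earlier terms. Let $\varphi_i<\varphi_j$ be consecutive kept terms with $j>i+1$. Then $\varphi_{j-1}\le\varphi_i$. The last inequality and (2) give
$$c(\varphi_i,\varphi_j)\le c(\varphi_{j-1},\varphi_j)+2u(\varphi_i)-c(\varphi_{j-1},\varphi_i)\le c(\varphi_{j-1},\varphi_j)+c(\varphi_i,\varphi_{i+1}).$$
So the cost has not increased. ∎

**Lemma 3.** *Let $J\subset[a,b]$ be a nondegenerate closed interval containing $a$ or $b$. Suppose that $\varphi$ minimises $c(\psi,\cdot)+c(\cdot,\chi)$ on $J$, and that $\varphi\in\operatorname{int}J\cup\{a,b\}$. Put $P=-\zeta(\psi)$, $w=\zeta(\varphi)$ and $Q=-\zeta(\chi)$. Then $w\in\Gamma$, and the segments $[P,w]$ and $[w,Q]$ are nondegenerate, are transverse to $\Gamma$ at $w$, and obey the reflection law there.*

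*Proof.* The point $w$ maximises $f=d(P,\cdot)+d(\cdot,Q)$ on $\zeta(J)$. If $w\in[P,Q]$, then $f(w)$ is also the global minimum of $f$, so $\zeta(J)\subset[P,Q]$. But $\zeta(J)$ is tangent to the circle $|z|^2=R$ at an endpoint, and a geodesic tangent to this circle meets the closed disc only once. So $w\notin[P,Q]$. Hence $\nabla f(w)=e_1+e_2\neq0$, where $e_1,e_2$ are the unit gradients of the two distance functions.

Suppose that $w\notin\Gamma$. Then $\varphi\in\operatorname{int}J$, and by (K1) the convex function $f$ has a local maximum along a geodesic. So $f$ is locally constant along it, and both distance functions are locally affine. Thus $P$ and $Q$ lie on that geodesic, on the same side of $w$. Then $f$ has slope $\pm2$, a contradiction. So $w\in\Gamma$.

We claim that $(f\circ\zeta)'(\varphi)=0$. This is clear if $\varphi\in\operatorname{int}J$. If $\varphi=a$, then $\zeta'(a)$ is purely angular, and $P,Q$ have arguments in $[a/2+\pi,\,a/2+2\pi]$. Monotonicity of the distance in the angle gives $(f\circ\zeta)'(a)\ge0$, and maximality gives the opposite inequality. The case $\varphi=b$ is symmetric.

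So $e_1+e_2$ is a nonzero normal vector to $\Gamma$. This gives both transversality and the reflection law. ∎

## 4. A positive barrier produces chaos

In this section $\varepsilon>0$ is fixed. The oriented geodesics form an analytic surface. Let $Y$ be the set of geodesics $\gamma$ with the following two properties:

* the last point $z$ of $\gamma$ on $\Gamma$ is a transverse intersection;
* $z$ is the first point on $\Gamma$ of the geodesic $T\gamma$ obtained by reflecting $\gamma$ at $z$.

By compactness of $\Gamma$ and the implicit function theorem, $Y$ is open and $T$ is continuous on $Y$. The map $T$ is injective, because reflection at the first intersection inverts it. For a non-convex wall, $T$ need not be the physical billiard map. Lemma 5 shows that it nevertheless preserves analytic integrals.

**Proposition 4.** *Suppose that $\beta(\varphi_*)>0$ for some $\varphi_*$, and let $\delta>0$. Then there are an integer $L$ and disjoint compact sets $X_0,X_1\subset Y$ such that $T^L$ maps $X=X_0\cup X_1$ onto itself and realises every itinerary in $\{0,1\}^{\mathbb Z}$. Along the $T$-orbits of $X$, consecutive reflection points are at distance at least $2F(R)-m-\delta$.*

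*Proof.* We may assume $\delta<\beta(\varphi_*)$. Put $J_0=[a,\varphi_*]$, $J_1=[\varphi_*,b]$, $o_0=a$ and $o_1=b$. By Lemma 2, fix an increasing chain from $a$ to $b$ of cost less than $m+\delta/2$. Let $L$ be a large multiple of $6$.

Given $s\in\{0,1\}^{\mathbb Z}$, impose the constraints
$$\varphi_n\in J_{s_j}\qquad\text{for } jL\le n<(j+1)L .$$
Call $(\varphi_n)_{n\in\mathbb Z}$ a *minimiser* if no change of finitely many terms within these constraints lowers the cost. Minimisers exist for every $s$, as limits of minimisers of finite sums. The set of all pairs $(s,(\varphi_n))$ with $(\varphi_n)$ a minimiser for $s$ is compact.

*Claim: for large $L$, no minimiser takes the value $\varphi_*$.*

Compare a minimiser with the sequence in which the whole $j$-th block is replaced by $o_{s_j}$. By (2), the sum of $u(\varphi_n)$ over that block is at most $\max c$. So the middle third of the block contains an index $n_j$ with $u(\varphi_{n_j})\le3\max c/L$. Hence $\varphi_{n_j}=o_{s_j}+o(1)$ as $L\to\infty$, uniformly in all choices.

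Let $A_j$ be the cost of the stretch from $n_j$ to $n_{j+1}$.

If $s_j=s_{j+1}$, replacing the interior of the stretch by $o_{s_j}$ gives $A_j=o(1)$. A visit to $\varphi_*$ would give $A_j\ge u(\varphi_*)>0$.

If $s_j\ne s_{j+1}$, replace the interior by the fixed chain or its reverse. Pad it with copies of $a$ and $b$, so that it passes from one interval to the other at the block boundary. This gives $A_j\le m+\delta/2+o(1)$. A visit to $\varphi_*$ would give $A_j\ge m+\beta(\varphi_*)-o(1)$.

This proves the claim. It also shows that, for large $L$, every step costs at most $m+\delta$.

Fix such an $L$. By compactness, the minimisers stay a positive distance away from $\varphi_*$. Put $z_n=(-1)^n\zeta(\varphi_n)$, and let $\gamma_n$ be the geodesic directed from $z_n$ to $z_{n+1}$. Lemma 3 applies at every $n$. By (K2), $\gamma_n$ crosses supporting geodesics of $K$ transversely at $z_n$ and $z_{n+1}$. These are therefore its first and last points on $\Gamma$. Hence $\gamma_n\in Y$ and $T\gamma_n=\gamma_{n+1}$.

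Let $X_i$ be the set of all $\gamma_0$ arising from minimisers with $s_0=i$. These sets are compact. They are disjoint because $\gamma_0$ determines $z_0$, and $\zeta$ is injective on $[a,b]$. Since $L$ is even, $T^L$ corresponds to shifting $s$. ∎

**Lemma 5.** *A nonconstant analytic integral $G$ induces an analytic, nowhere locally constant function on an open set containing $Y\cup TY$. This function satisfies $G\circ T=G$.*

*Proof.* The set $\widetilde D=\{z\ne0:z^2\in D\}$ is connected, because $0\in D$. For distinct $z,w\in\widetilde D$, evaluate $G$ on the initial and on the final tangent vector of $[z,w]$. This gives two analytic functions on the connected manifold $\widetilde D^2\setminus\{\text{diagonal}\}$. They agree near the diagonal, so they agree everywhere, even when $[z,w]$ leaves $\widetilde D$.

Thus $G$ descends to an analytic function on the open set of geodesics that meet $\widetilde D$. It is nowhere locally constant, since the energy level over $D\setminus\{0\}$ is connected. A geodesic crossing $\Gamma$ transversely lies in $\widetilde D$ just before or just after the crossing. Continuity up to the wall and invariance under reflection now give $G\circ T=G$. ∎

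**Lemma 6.** *In the situation of Proposition 4, no analytic, nowhere locally constant function $G$ near $X$ is invariant under $S=T^L$.*

*Proof.* Suppose that $G$ is invariant. Take an orbit in $X$ whose itinerary contains every finite word, and let $Z$ be the level set of $G$ containing it. Choose small disjoint compact semianalytic neighbourhoods $U_i$ of $X_i$. The set $Z'=Z\cap(U_0\cup U_1)$ is compact and semianalytic, of dimension at most one. By triangulability of semianalytic sets [Ł], it is a finite graph, and its frontier $\partial Z'$ in $Z$ is finite.

For a word $w$ of length $n$, put
$$Z_w=\{x\in Z':S^kx\in U_{w_k}\text{ for }0\le k<n\}.$$
These $2^n$ sets are closed, disjoint and nonempty.

Let $\Sigma_n$ consist of the points $x$ such that, for some $k<n$, the points $x,\dots,S^kx$ lie in $Z'$ and $S^kx\in\partial Z'$. Since $S$ is injective, $|\Sigma_n|\le n|\partial Z'|$. By continuity, $Z_w\setminus\Sigma_n$ is open in $Z'$. It is therefore a union of components of $Z'\setminus\Sigma_n$.

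Removing $O(n)$ points from a finite graph leaves $O(n)$ components. Each $Z_w$ contains one of these components or a point of $\Sigma_n$. Hence $2^n=O(n)$, which is absurd. ∎

## 5. A vanishing barrier forces an ellipse

**Proposition 7.** *If $\beta\equiv0$ for a sequence of values $\varepsilon\to0$, then $B$ is a focused ellipse.*

*Proof.* Throughout, $\varepsilon$ belongs to this sequence.

**Step 1: the hull follows the wall.** Fix $\varepsilon$ and $\varphi\in(a,b)$. Take chains from $a$ to $b$ through $\varphi$ whose costs tend to $m$. Along a subsequence, the two neighbours of $\varphi$ converge to some $\psi$ and $\chi$. Replacing $\varphi$ by any other point gives chains of cost at least $m$. So $\varphi$ minimises $c(\psi,\cdot)+c(\cdot,\chi)$ on $[a,b]$, and Lemma 3 gives $\zeta(\varphi)\in\Gamma$.

Thus $r(\varphi)=\max\{t:te^{i\varphi}\in B\}$ on $[a,b]$. This function is independent of $\varepsilon$, and it is $C^1$ by (K2).

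**Step 2: expansions.** Call a step $(\varphi,\psi)$ *short* if $|\varphi-\psi|\le\pi$, and *long* otherwise. For the points $\zeta(\varphi)$ and $-\zeta(\psi)$, formula (1) has the plus sign on short steps and the minus sign on long ones. The number $\sigma_+$ is the semiperimeter of the triangle with vertices $0$, $r(\varphi)e^{i\varphi}$, $r(\psi)e^{i\psi}$, and
$$\sigma_++\sigma_-=r(\varphi)+r(\psi),\qquad \sigma_+\sigma_-=r(\varphi)r(\psi)\cos^2\tfrac{\varphi-\psi}2 .\tag{3}$$
As $\varepsilon\to0$, $F(t)\to t$ uniformly on bounded sets. Locally uniformly for $t>0$,
$$F(t)=t+\tfrac\varepsilon2\log t+C_\varepsilon+O(\varepsilon^2),\qquad C_\varepsilon=F(1)-1\to0 .\tag{4}$$

Put $\omega(\varphi,\psi)=c(\varphi,\psi)-u(\varphi)-u(\psi)\ge0$. The cost of a chain from $a$ to $b$ is
$$2\sum_{\text{terms}}u+\sum_{\text{steps}}\omega.\tag{5}$$
We have $u\to R-r$ and $\omega\to\omega_0$ uniformly, where $\omega_0=0$ on short steps and $\omega_0=2\sigma_->0$ on long steps. By (3), $\omega_0$ has zero derivative at every short step, including those with $|\varphi-\psi|=\pi$.

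From (1), (3) and (4), locally uniformly for $|\varphi-\psi|<\pi$,
$$\omega(\varphi,\psi)=-\varepsilon\log\cos\tfrac{\varphi-\psi}2+O(\varepsilon^2).\tag{6}$$
Let $\mathcal T=\{(\alpha,\alpha')\in[a,b]^2:\alpha'-\alpha>\pi\}$. On $\mathcal T$ put $W=2u(\alpha)+2u(\alpha')+\omega(\alpha,\alpha')$. The same formulas give, locally uniformly,
$$W=4F(R)-2C_\varepsilon-2\sigma_+-\varepsilon\log\sigma_++\varepsilon\log\big|\cos\tfrac{\alpha'-\alpha}2\big|+O(\varepsilon^2).\tag{7}$$
On $\mathcal T$ we have $\alpha-a<\pi$ and $b-\alpha'<\pi$. The chain $(a,\alpha,\alpha',b)$ gives
$$m\le W(\alpha,\alpha')+\omega(a,\alpha)+\omega(\alpha',b)=W(\alpha,\alpha')+O(\varepsilon).\tag{8}$$

**Step 3: leading order.** Fix $\varphi\in(a,b)$ with $r'(\varphi)\ne0$. Such points exist arbitrarily close to $a$ and to $b$. For each $\varepsilon$, choose a chain $\mathcal C_\varepsilon$ from $a$ to $b$ through $\varphi$ of cost at most $m+\varepsilon^2$. Pass to a subsequence along which the two neighbours of $\varphi$ converge, say to $\psi$ and $\chi$. As in Step 1, $\varphi$ minimises
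$$-2r+\omega_0(\psi,\cdot)+\omega_0(\cdot,\chi).$$
Since $r'(\varphi)\ne0$, at least one of the two limiting steps is long. Write its ends as $(\alpha,\alpha')\in\mathcal T$, so that $\varphi\in\{\alpha,\alpha'\}$. Let $\alpha_\varepsilon\to\alpha$ and $\alpha'_\varepsilon\to\alpha'$ be the corresponding adjacent terms of $\mathcal C_\varepsilon$.

By (5), $W(\alpha_\varepsilon,\alpha_\varepsilon')\le m+\varepsilon^2$. Compare this with (8) at an arbitrary point of $\mathcal T$, and let $\varepsilon\to0$. By (7), the pair $(\alpha,\alpha')$ maximises $\sigma_+$ on $\mathcal T$.

Call the maximum $\sigma^*$. Then $\sigma^*\ge R+r(a+\pi)>R$, so
$$v=\frac{\sigma^*}{r}-1$$
is positive on $[a,b]$. The half-angle formula for a triangle reads
$$(\sigma_+-r(\theta))(\sigma_+-r(\theta'))=r(\theta)r(\theta')\sin^2\tfrac{\theta'-\theta}2 .$$
Therefore
$$v(\theta)v(\theta')\ge\sin^2\tfrac{\theta'-\theta}2\qquad\text{for }(\theta,\theta')\in\mathcal T,\tag{9}$$
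with equality at $(\alpha,\alpha')$.

We have $\pi<\alpha'-\alpha<2\pi$, because $\varphi\in(a,b)$. If $\alpha=a$, then at this pair the left side of (9) has zero $\theta$-derivative and the right side has positive $\theta$-derivative. This contradicts (9). So $\alpha>a$, and likewise $\alpha'<b$. Differentiating (9) at this interior point of equality gives
$$\frac{v'}{v}(\alpha)=-\cot\frac{\alpha'-\alpha}2=-\frac{v'}{v}(\alpha').\tag{10}$$

**Step 4: next order.** By (8), the cost of $\mathcal C_\varepsilon$ is at most $W(\alpha_\varepsilon,\alpha'_\varepsilon)+O(\varepsilon)$. By (5), all its other terms have $u=O(\varepsilon)$ and all its other steps have $\omega=O(\varepsilon)$.

Hence the other terms are uniformly close to $\{a,b\}$. No other step can be close to $(a,b)$, $(a,\alpha')$ or $(\alpha,b)$, in either direction, since $\omega_0$ is positive at these pairs. The chain starts at $a$ and ends at $b$. So for small $\varepsilon$ it consists of terms tending to $a$, then $\alpha_\varepsilon$, then $\alpha_\varepsilon'$, then terms tending to $b$.

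Put $M_\varepsilon=4F(R)-2C_\varepsilon-2\sigma^*-\varepsilon\log\sigma^*$, and define on $\mathcal T$ the positive function
$$\Lambda(\theta,\theta')=\frac{\big|\cos\frac{\theta'-\theta}2\big|}{\cos\frac{\theta-a}2\,\cos\frac{b-\theta'}2}.$$
In (5), keep only $W(\alpha_\varepsilon,\alpha_\varepsilon')$ and the values of $\omega$ on the two adjacent steps. Using (6), (7) and $\sigma_+\le\sigma^*$, we obtain
$$m\ge M_\varepsilon+\varepsilon\log\Lambda(\alpha,\alpha')+o(\varepsilon).$$
For any maximiser $(\theta,\theta')$ of $\sigma_+$ on $\mathcal T$, formulas (6)–(8) give
$$m\le M_\varepsilon+\varepsilon\log\Lambda(\theta,\theta')+O(\varepsilon^2).$$
So $(\alpha,\alpha')$ minimises $\Lambda$ among the maximisers of $\sigma_+$. In particular,
$$\Lambda(\alpha,\alpha')=\lambda\tag{11}$$
for a constant $\lambda>0$ that does not depend on $\varphi$.

We have shown that every $\varphi\in(a,b)$ with $v'(\varphi)\ne0$ belongs to a pair satisfying (10) and (11). Since $\alpha<a+\pi<\alpha'$, we have $\varphi=\alpha$ if $\varphi<a+\pi$, and $\varphi=\alpha'$ if $\varphi>a+\pi$.

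**Step 5: integration.** Let $\varphi=\alpha$ tend to $a$ through points where $v'\ne0$. Since $v'(a)=0$, equation (10) gives $\alpha'\to a+\pi$. The numerator of $\Lambda$ then tends to $0$, and by (11) so does the denominator. Hence $\cos\frac{b-a-\pi}2=0$, that is, $b-a=2\pi$.

Rotate so that $a=0$ and $b=2\pi$. Put $s=\alpha/2$ and $t=\pi-\alpha'/2$. Then $s,t>0$ and $s+t<\pi/2$, and
$$\Lambda=\frac{\cos(s+t)}{\cos s\cos t}=1-\tan s\tan t.$$
So $\tan s\tan t=k$, where $k=1-\lambda\in(0,1)$. Consequently
$$\cot(s+t)=\frac{(1-k)\sin s\cos s}{\sin^2s+k\cos^2s}=\frac{(1-k)\sin t\cos t}{\sin^2t+k\cos^2t}.$$
Put $v_k(\varphi)=\sin^2\frac\varphi2+k\cos^2\frac\varphi2$. Since $-\cot\frac{\alpha'-\alpha}2=\cot(s+t)$, equation (10) now says that
$$v'/v=v_k'/v_k\qquad\text{wherever }v'\neq0 .$$
The right side has no zeros on $(0,\pi)$ or on $(\pi,2\pi)$. In each of these intervals, the nonempty set $\{v'\ne0\}$ is therefore closed as well as open. By continuity, $v=Cv_k$ on $[0,2\pi]$ for a single constant $C>0$. Thus
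$$\frac{\sigma^*}{r(\varphi)}=1+\frac{C(1+k)}2-\frac{C(1-k)}2\cos\varphi .$$
This is the polar equation of a focused ellipse. The simple closed curve $B$ contains this ellipse, so it equals it. ∎

## 6. Proof of Theorem A

By Proposition 7, $\beta\not\equiv0$ for all sufficiently small $\varepsilon=\mu/h$. Proposition 4 and Lemmas 5 and 6 then give part 1.

For part 2, we check that the orbits of Proposition 4 stay inside the table. Let $r_0=\min_B|q|$. Since $B$ encloses $0$, we have $r\ge r_0$. The chain $(a,\frac{a+b}2,b)$ has two short steps, and $F(t)\ge t$. So (1) and (3) give
$$m\le4F(R)-2R-2r_0 .$$
Take $\delta=r_0/2$. For small $\varepsilon$, consecutive reflection points in Proposition 4 are then at distance at least $r_0$.

We claim that, for small $\varepsilon$, every geodesic segment of length at least $r_0$ with ends on $\Gamma$ projects into $D$, apart from its ends. Otherwise take counterexamples with $\varepsilon\to0$. A subsequence converges to a shortest path of the flat cone metric $4|z|^2|dz|^2$. The convergence is uniform, and it is $C^1$ away from $0$.

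The limit projects either to a chord of $B$ with distinct ends, or to two radial segments. By strict convexity, this projection lies in $D$ apart from its ends, where it is transverse to $B$. The same is then true of the approximating segments, a contradiction.

Hence $T$ is the lift of the billiard map near the compact invariant set $\bigcup_{n=0}^{L-1}T^nX$. The entropy of $T$ on this set is at least $(\log2)/L$. The projection to the Kepler phase space is at most two-to-one, and finite-to-one factor maps of compact systems preserve entropy [Bo, Theorem 17]. This gives the entropy statement.

If $B$ is analytic, this projection is a local analytic diffeomorphism to the phase cylinder near the invariant set. Lemma 6 then excludes nonconstant analytic invariant functions on the cylinder. ∎
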